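\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}

\title{The $L^2$-Atiyah-Bott-Lefschetz theorem on manifolds with conical singularities. A proof by dilation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Bei's formula for the $L^2$-Lefschetz numbers of an elliptic complex of cone differential operators. We dilate around each fixed point and apply the dominated convergence theorem. The same argument handles regular and singular fixed points and operators of any order. It needs no parametrix, no asymptotic expansion and no result from the theory of cone operators.
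\end{abstract}

\noindent\textbf{Keywords}: Lefschetz numbers, elliptic complexes, conical singularities, heat kernel, tangent cone.

\medskip
\noindent\textbf{Mathematics subject classification}: 58J10, 58J20, 58J35.

\section*{Introduction}

Atiyah and Bott \cite{AB} expressed the Lefschetz number of a geometric endomorphism of an elliptic complex on a closed manifold as a sum over the fixed points, and Kotake \cite{Ko} derived their theorem from the heat equation. For conical singularities, complexes of weighted Sobolev spaces are treated in \cite{NSSS}. The maximal and minimal $L^2$ complexes, which include the de Rham complex, are treated by Bei in \cite{Bei}. Later Jayasinghe \cite{Ja} obtained a formula of the same kind for Dirac-type complexes on stratified spaces satisfying a Witt condition. The purpose of this paper is to simplify the proof of the main result of \cite{Bei}.

The setting is as follows. Let $X$ be a compact manifold with conical singularities and let $M$ be its regular part. We are given an elliptic complex
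\begin{equation}\label{complex}
0\to C^\infty_c(M,E_0)\xrightarrow{P_0}C^\infty_c(M,E_1)\xrightarrow{P_1}\dots\xrightarrow{P_{n-1}}C^\infty_c(M,E_n)\to0
\end{equation}
of cone operators of order $\mu$ and weight $\nu$, whose coefficients near the singular points do not depend on the radial variable. We are also given a geometric endomorphism $T_i=\phi_i\circ f^*$ with only simple fixed points. Near a singular point $q$ with link $L_q$ we write $f(r,p)=(rA(r,p),B(r,p))$. The result is
\begin{equation}\label{main}
L_{2,max/min}(T)=\sum_{q\in Fix(f)\cap M}\sum_{i=0}^n\frac{(-1)^i\tr\phi_i(q)}{|\det(Id-d_qf)|}+\sum_{q\in sing(X)}\sum_{i=0}^n(-1)^i\zeta_{T_i,q}(\cP_{abs/rel,i})(0),
\end{equation}
where
\begin{equation}\label{zeta}
\zeta_{T_i,q}(\cP_{abs/rel,i})(0):=\frac1{2\nu}\int_0^\infty\frac{dt}{t}\int_{L_q}\tr\Big(\phi_i(0,p)\,k^q_{t}\big((A(0,p),B(0,p)),(1,p)\big)\Big)\,dvol_h
\end{equation}
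and $k^q_t$ is the heat kernel of the absolute or relative Laplacian, in degree $i$, on the infinite cone over $L_q$.

The starting point is the usual expression of $L_{2,max/min}(T)$ as an alternating sum of heat traces. We then observe that both kinds of terms in \eqref{main} are values of a single integral, the heat trace at time $1$ on the tangent cone at $q$. To reach this integral we dilate around $q$ until the time becomes $1$, and we check two things:
\begin{itemize}
\item The dilated integrands have a common integrable bound. This comes from the interior elliptic estimate, applied to sections of the form $e^{izs}v$.
\item The dilated heat kernels converge. Because of the bound, no rate of convergence is needed, and the spectral theorem is enough.
\end{itemize}

Let us compare this with the earlier proofs. The proof in \cite{Bei} quotes three theorems from Lesch's monograph \cite{Le}: elliptic cone operators are Fredholm, their heat operators are of trace class, and near a vertex the heat trace can be compared with that of the model cone. It also quotes the off-diagonal decay of the heat kernel and, for a separate treatment of the regular fixed points, its asymptotic expansion \cite{BGV}. The proof in \cite{Ja} uses the heat kernel construction of \cite{AG}, and the one in \cite{NSSS} uses a parametrix in the cone calculus. We assume none of these results. Besides standard functional analysis we use only the two textbook theorems stated in Subsection \ref{tools}.

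The shorter argument also needs fewer hypotheses. In \cite{Bei} the functions $A$ and $B$ do not depend on $r$, and for the first sum in \eqref{main} the Laplacians of the complex must be generalized Laplacians, so that $\mu=1$. Both conditions are dropped here. Thus Theorem \ref{local} and Corollary \ref{global} below contain Theorem 7 of \cite{Bei} and the Lefschetz formula which opens Theorem 8 there. We do not return to the further computations of the singular terms made in that paper.

Formula \eqref{main} is Bei's, and the individual devices we use are classical. Scaling on a cone goes back to Cheeger \cite{Ch}, and the change of variable which produces \eqref{zeta} is that of \cite{Bei}. For Dirac-type complexes, the fact that only the tangent map on the tangent cone matters is in \cite{Ja}. Rescaling a heat kernel at a smooth point is familiar from \cite{Ge}. The use of $e^{izs}v$ is Agmon's trick \cite{Ag}, the shift of contour in Lemma \ref{vertex} is the method of \cite{AN} and \cite{Kon}, and the last step of Lemma \ref{conv} is a form of Trotter's theorem \cite{Tr}, proved as in \cite[Theorem VIII.20]{RS}. Our contribution is to combine them into a complete proof which avoids the machinery listed above.

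\section{Background}

\subsection{Elliptic complexes on manifolds with conical singularities}

Let $\overline M$ be a compact manifold with boundary, of dimension $m$ and with interior $M$. Write $\partial\overline M$ as a finite disjoint union of closed manifolds $L_q$, not necessarily connected. The space $X$ is obtained by collapsing each $L_q$ to a point $q$, and these points form $sing(X)$. We fix disjoint collars $[0,2)\times L_q$ with coordinates $(r,p)$. Let $E_0,\dots,E_n$ be Hermitian bundles on $\overline M$, identified on each collar with pull-backs from $L_q$. Real bundles are complexified.

Let \eqref{complex} be a complex of differential operators of order $\mu\ge1$ whose symbol sequence is exact off the zero section of $T^*M$, and let $g$ be a Riemannian metric on $M$. As in Section 4 of \cite{Bei}, we assume that on each collar:
\begin{enumerate}
\item[(H1)] $P_i=r^{-\nu}\sum_{k=0}^\mu A_{i,k}(-r\partial_r)^k$, where $\nu>0$ and $A_{i,k}$ is a differential operator on $L_q$, of order at most $\mu-k$, independent of $r$.
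\item[(H2)] $g=dr^2+r^2h$, where $h$ and the metrics of the $E_i$ are independent of $r$.
\end{enumerate}
Condition (H2) is only a normalization, see Corollary \ref{global}.

For a differential operator $P$ with formal adjoint $P^t$, let $P_{min}$ be the closure in $L^2$ of $P|_{C_c^\infty}$, and let $P_{max}=(P^t_{min})^*$. The domain of $P_{max}$ consists of the $u\in L^2$ with $Pu\in L^2$ in the sense of distributions. The operators $P_{max,i}$ form a Hilbert complex, and so do the $P_{min,i}$. Their cohomology groups are denoted by $H^i_{2,max/min}$. Their Laplacians
$$\cP_{abs,i}=P^t_{min,i}P_{max,i}+P_{max,i-1}P^t_{min,i-1},\qquad \cP_{rel,i}=P^t_{max,i}P_{min,i}+P_{min,i-1}P^t_{max,i-1},$$
with the natural domains, are non-negative and self-adjoint \cite[Section 2]{BL}. Both extend $\cP_i=P_i^tP_i+P_{i-1}P_{i-1}^t$, which has order $2\mu$ and positive definite principal symbol. We treat the two cases together and write $\Delta_i$ for either of them. The index $i$ is omitted when it is fixed.

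The formulas in (H1) and (H2) define a model complex on the infinite cone $(0,\infty)\times L_q$, whose volume form is $r^{m-1}dr\,dvol_h$. Put $\epsilon(r,p)=(\epsilon r,p)$. The model operators are homogeneous of degree $-\nu$, that is, $P_i(u(\epsilon\,\cdot))=\epsilon^\nu(P_iu)(\epsilon\,\cdot)$. The dilations $u\mapsto\epsilon^{m/2}u(\epsilon\,\cdot)$ are unitary and preserve $C_c^\infty$. Hence $P_i^t$ is also homogeneous of degree $-\nu$, and the minimal and maximal domains are invariant. So the absolute and relative Laplacians of the model complex are homogeneous of degree $-2\nu$ and have invariant domains.

We fix a smooth function $\chi(r)$ equal to $1$ for $r\le1$ and to $0$ for $r\ge3/2$. Norms with no subscript are $L^2$ norms.

\subsection{Two classical theorems}\label{tools}

\begin{teo}[Interior estimate, {\cite[Chapter 5, Section 11]{Ta}}]\label{ell}
Let $Q$ be an elliptic differential operator of order $\ell$ on a manifold $\Omega$ and let $K\subset\Omega$ be compact. If $u,Qu\in L^2(\Omega)$, then $u\in H^\ell_{loc}$ and
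$$\|u\|_{H^\ell(K)}\le C\big(\|u\|_{L^2(\Omega)}+\|Qu\|_{L^2(\Omega)}\big).$$
\end{teo}

The constant depends only on a bound for the inverse of the principal symbol and on finitely many derivatives of the coefficients near $K$. It is therefore uniform when $Q$ ranges over a family of elliptic operators which is compact in the $C^\infty$ topology. Applying the theorem to $Q^N$ and using Sobolev's embedding, we get, with the same uniformity,
\begin{equation}\label{sup}
\|u\|_{C^j(K)}\le C\big(\|u\|_{L^2(\Omega)}+\|Q^Nu\|_{L^2(\Omega)}\big)\qquad\text{if } N\ell>j+\tfrac12\dim\Omega .
\end{equation}

\begin{teo}[Analytic Fredholm theorem, {\cite[Appendix C]{DZ}}]\label{fred}
A holomorphic family of Fredholm operators on $\mathbb C$ which is invertible at one point has a meromorphic inverse.
\end{teo}

\subsection{Two estimates for the heat kernel}

Let $Y$ be a manifold with a smooth positive density and a Hermitian bundle $E$. Let $\cP$ be a formally self-adjoint differential operator on $E$, of order $2\mu$, with positive definite principal symbol. Let $\Delta$ be any non-negative self-adjoint extension of $\cP|_{C_c^\infty}$. Then $\Delta\subset\cP_{max}$, and the spectral theorem gives $\|\Delta^Ne^{-t\Delta/2}\|\le C_Nt^{-N}$. By \eqref{sup}, $e^{-t\Delta/2}$ is bounded from $L^2$ to $C^j(K)$ for every $j$ and every compact $K$, uniformly for $t\ge1$. So the operators
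$$R_t(x):L^2(Y,E)\to E_x,\qquad R_t(x)u=(e^{-t\Delta/2}u)(x),$$
depend smoothly on $x$, and $e^{-t\Delta}$ has the smooth kernel
\begin{equation}\label{RR}
k_t(x,y)=R_t(x)R_t(y)^*.
\end{equation}

\begin{lemma}\label{interior}
Let $K$ be a compact subset of an open set $\Omega\subset Y$, and let $Z\subset K\times K$ be compact and disjoint from the diagonal. Then:
\begin{enumerate}
\item $\|k_t\|_{C^1(K\times K)}\le C$ for $t\ge1$.
\item $|k_t(x,y)|\le Ct$ for $(x,y)\in Z$ and $t>0$.
\end{enumerate}
The constant depends only on $K$, $Z$ and the data on $\Omega$, and not on the rest of $Y$ or on the extension $\Delta$. It is uniform when $\cP|_\Omega$ ranges over a compact family.
\end{lemma}

\begin{proof}
All the constants below come from \eqref{sup} on subsets of $\Omega$ or $\R\times\Omega$, so they have the stated uniformity. The first assertion, and the second for $t\ge1$, follow from \eqref{RR}.

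For $t\le1$, a finite covering reduces us to $Z=K_1\times K_2$, where $K_1,K_2$ are compact subsets of disjoint open sets $V_1,V_2\subset\Omega$. Let $u\in C_c^\infty(V_2,E)$ with $\|u\|\le1$. Put $w(t)=e^{-t(\Delta+1)}u$ for $t>0$ and $w(t)=0$ for $t\le0$. The Fourier transform of $w$ is
$$\hat w(\tau)=(\Delta+1+i\tau)^{-1}u .$$
The integral defining it converges in the graph norm of every $\Delta^N$, so it can be evaluated at points.

We have $\|\hat w(\tau)\|\le1$, and $(\cP+1+i\tau)\hat w(\tau)=0$ on $V_1$. Write $\tau=\pm\lambda^{2\mu}$ with $\lambda\ge0$. Then $e^{i\lambda s}\hat w(\tau)$ is annihilated on $(-1,1)\times V_1$ by the elliptic operator
$$\cP+1\pm i(-i\partial_s)^{2\mu},$$
which does not depend on $\lambda$. By \eqref{sup}, its derivatives in $s$ are bounded on $\{0\}\times K_1$ uniformly in $\lambda$. This means that $\sup_{K_1}|\hat w(\tau)|\le C_j(1+|\tau|)^{-j}$ for every $j$.

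By Fourier inversion, for $x\in K_1$ the function $t\mapsto w(t)(x)$ is smooth on $\R$, and each of its derivatives is bounded uniformly in $x$ and $u$. It vanishes for $t\le0$, hence
$$|(e^{-t\Delta}\cP^ju)(x)|=|\partial_t^j(e^tw(t)(x))|\le C_jt\qquad(0<t\le1).$$
For a unit vector $e\in E_x$ put $v=k_t(\cdot,x)e$. Then $\langle u,\cP^jv\rangle=\langle(e^{-t\Delta}\cP^ju)(x),e\rangle$. Since $u$ was arbitrary, $\|\cP^jv\|_{L^2(V_2)}\le C_jt$ for all $j\ge0$. By \eqref{sup}, $|v|\le Ct$ on $K_2$. As $k_t(x,y)=k_t(y,x)^*$, the lemma is proved.
\end{proof}

The second estimate concerns the vertex. It holds for every extension, so the minimal and maximal domains never have to be described.

\begin{lemma}\label{vertex}
Suppose that $Y$ contains $(0,2)\times L_q$ and that there the density, the bundle and $\cP$ are those of the model cone. Then there are $\alpha>0$, $N$ and $C$, depending only on the model, such that
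\begin{equation}\label{tip}
|k_t(x,y)|\le C(1+t^{-N})^2\,\big(r(x)\,r(y)\big)^{\alpha-m/2}\qquad\text{for } r(x),r(y)\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $N$ with $\ell:=2\mu N>2+m/2$ and put $\beta=2\nu N$. By \eqref{RR} it suffices to prove, for smooth $u$, that
\begin{equation}\label{tipu}
|u(r,p)|\le C\kappa\,r^{\alpha-m/2}\quad(r\le1),\qquad\text{where }\kappa=\|u\|+\|\cP^Nu\|<\infty .
\end{equation}
Put $r=e^{-s}$. On the cylinder $\R\times L_q$ the operator $Q=r^{\beta+m/2}\cP^Nr^{-m/2}$ is elliptic of order $\ell$ and translation invariant. Therefore $Q(e^{izs}v)=e^{izs}Q(z)v$, where $Q(z):H^\ell(L_q)\to L^2(L_q)$ is a polynomial family of elliptic, hence Fredholm, operators.

Apply \eqref{sup}, with $j=2$ and with $Q$ itself, to $e^{izs}v$ on $(-1,1)\times L_q$. For $|\im z|\le1$ this gives
$$|z|^2\sup|v|\le C(\|Q(z)v\|+\|v\|).$$
For large $|z|$ the last term can be absorbed, so $Q(z)$ is injective. The same applies to the formal adjoint of $Q$, so $Q(z)$ is invertible. By Theorem \ref{fred}, $Q(z)^{-1}$ is meromorphic. In the strip $|\im z|\le1$ it has finitely many poles, and its norm from $L^2$ to $C^0$ is $O(|z|^{-2})$ at infinity. Choose $0<\alpha<\min(1,\beta)$ such that there is no pole with $0<\im z\le\alpha$.

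Now let $w=r^{m/2}\chi u$ and $\psi=Qw$. Both vanish for $s<-1$. With respect to $ds\,dvol_h$ we have $w\in L^2$ and, by Theorem \ref{ell},
$$\|e^{\beta s}\psi\|=\|\cP^N(\chi u)\|_{L^2(Y)}\le C\kappa .$$
Hence $\hat\psi(z)=\int e^{-izs}\psi\,ds$ is holomorphic for $\im z<\beta$ with values in $L^2(L_q)$, and its norm is at most $C\kappa$ for $0\le\im z\le\alpha$. For almost every real $z$ we have $Q(z)\hat w(z)=\hat\psi(z)$, that is, $\hat w(z)=Q(z)^{-1}\hat\psi(z)$. The right hand side is meromorphic, and it has no real pole because $\hat w$ is square integrable. We may therefore move the line of integration in the inversion formula:
$$w(s,\cdot)=\frac1{2\pi}\int_{\im z=\alpha}e^{izs}Q(z)^{-1}\hat\psi(z)\,dz .$$
It follows that $|w|\le C\kappa e^{-\alpha s}$, which gives \eqref{tipu}.
\end{proof}

\section{Geometric endomorphisms and tangent cones}\label{geo}

\begin{defi}[\cite{Bei}]
A \textbf{geometric endomorphism} of \eqref{complex} is a collection of maps $T_i=\phi_i\circ f^*$ with $P_iT_i=T_{i+1}P_i$. Here $f$ is a diffeomorphism of $\overline M$ which preserves each $L_q$, and $\phi_i:f^*E_i\to E_i$ is a smooth bundle map over $\overline M$.
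\end{defi}

The induced map of $X$ fixes every singular point, and $Fix(f)$ denotes its fixed point set in $X$. Near $L_q$ we have $f(r,p)=(rA(r,p),B(r,p))$, with $A>0$ and $B$ smooth up to $r=0$. So the Jacobian of $f$ with respect to $dvol_g$ is bounded above and below, and $T_i$ is bounded on $L^2$. Moreover $T_i$ preserves $C_c^\infty$ and acts continuously on distributions. Consequently $T$ is an endomorphism of both the minimal and the maximal complex.

\begin{defi}[\cite{Bei}]
A fixed point $q\in M$ is \textbf{simple} if $\det(Id-d_qf)\ne0$. A singular point $q$ is \textbf{simple} if $(A(0,p),B(0,p))\neq(1,p)$ for every $p\in L_q$.
\end{defi}

Fix a degree $i$ and a point $q\in Fix(f)$. We attach to them a cone $\cC_q$, a weight $\nu_q$ and a self-adjoint operator $\Delta_q$.
\begin{itemize}
\item If $q$ is singular, then $\cC_q=(0,\infty)\times L_q$, $\nu_q=\nu$, and $\Delta_q$ is the absolute or relative Laplacian of the model complex, according to the choice made for $\Delta$.
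\item If $q\in M$, choose a unitary frame of $E_i$ near $q$, and coordinates centred at $q$ in which $dvol_g$ is Lebesgue measure. (In any chart, replace $x_1$ by $\int_0^{x_1}\sqrt{\det g}\,dx_1$.) Then $\cC_q=\R^m$, $r=|x|$, $\nu_q=\mu$, and $\Delta_q$ is the principal part of $\cP_i$ frozen at $q$, with domain $H^{2\mu}(\R^m)$.
\end{itemize}
In both cases a region $\{r<c\}$ of $\cC_q$ is identified with an open subset of $M$, and the identification preserves the volume and the bundle metric. In both cases $\Delta_q$ is homogeneous of degree $-2\nu_q$ with invariant domain, so its heat kernel satisfies
\begin{equation}\label{scale}
k^q_t(x,y)=\epsilon^mk^q_{\epsilon^{2\nu_q}t}(\epsilon x,\epsilon y).
\end{equation}

From now on $k_t$ is the heat kernel of $\Delta$ on $M$. For $\epsilon>0$ and $x,y\in\cC_q$ we define, wherever the right hand sides make sense,
\begin{equation}\label{dil}
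k^\epsilon_t(x,y)=\epsilon^mk_{\epsilon^{2\nu_q}t}(\epsilon x,\epsilon y),\qquad f_\epsilon(x)=\epsilon^{-1}f(\epsilon x).
\end{equation}
Thus $k^\epsilon_t$ is the heat kernel of $\epsilon^{2\nu_q}\Delta$ on $(M,\epsilon^{-m}dvol_g)$, read in the chart $x\mapsto\epsilon x$. In this chart the volume is that of $\cC_q$, and $\epsilon^{2\nu_q}\Delta$ acts as a differential operator $\cP^\epsilon$. If $q$ is singular, $\cP^\epsilon$ is the model operator for every $\epsilon$. If $q\in M$ and $\cP=\sum a_\gamma(x)\partial^\gamma$, then $\cP^\epsilon=\sum\epsilon^{2\mu-|\gamma|}a_\gamma(\epsilon x)\partial^\gamma$.

In both cases $\cP^\epsilon$ extends smoothly to $\epsilon=0$, and $\Delta_q$ acts as $\cP^0$. Hence \emph{the estimates of Lemmas \ref{interior} and \ref{vertex} hold for $k^\epsilon_t$ uniformly for small $\epsilon$}.

The maps $f_\epsilon$ also extend smoothly to $\epsilon=0$, with $f_0(r,p)=(rA(0,p),B(0,p))$ if $q$ is singular and $f_0=d_qf$ otherwise. In both cases $q$ is simple exactly when $f_0$ has no fixed point on $\{r=1\}$. If so, we can choose $R\ge1$ and then $0<b<c/(2R)$ such that, for $0\le\epsilon\le b$,
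\begin{equation}\label{Rb}
r/R\le r\circ f_\epsilon\le Rr\ \text{ on }\{r\le1\},\qquad f_\epsilon\ \text{has no fixed point on }\{r=1\}.
\end{equation}
In particular $f$ has no fixed point with $0<r\le b$. So $Fix(f)$ is finite when all its points are simple.

\section{The $L^2$-Lefschetz numbers as heat traces}

The next proposition is the usual McKean-Singer argument. It shows at the same time that the following definition makes sense.

\begin{defi}
$L_{2,max/min}(T)=\sum_{i=0}^n(-1)^i\Tr\big(T_i:H^i_{2,max/min}\to H^i_{2,max/min}\big)$.
\end{defi}

\begin{prop}\label{ms}
The spaces $H^i_{2,max/min}$ are finite dimensional. If $k_{i,t}$ is the heat kernel of $\cP_{abs/rel,i}$, then for every $t>0$
$$L_{2,max/min}(T)=\sum_{i=0}^n(-1)^i\int_M\tr\big(\phi_i(x)\,k_{i,t}(f(x),x)\big)\,dvol_g .$$
\end{prop}

\begin{proof}
By \eqref{tip}, the function $\tr k_{i,t}(x,x)$ is integrable. By \eqref{RR}, its integral is the square of the Hilbert-Schmidt norm of $e^{-t\Delta_i/2}$. So $\Delta_i$ has an orthonormal basis of eigensections $u_j$, with eigenvalues $\lambda_j$ satisfying $\sum e^{-t\lambda_j}<\infty$. Moreover
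$$\tr\big(\phi_i(x)\,k_{i,t}(f(x),x)\big)=\sum_je^{-t\lambda_j}\langle(T_iu_j)(x),u_j(x)\rangle ,$$
and the series converges in $L^1$ because $T_i$ is bounded. If $\Pi_\lambda$ denotes the projection onto the $\lambda$-eigenspaces, the right hand side of the stated formula is therefore
$$\sum_\lambda e^{-t\lambda}\sum_i(-1)^i\Tr(\Pi_\lambda T_i\Pi_\lambda).$$

Let $D$ be the differential of the Hilbert complex. Both $D$ and $D^*$ map $\lambda$-eigensections to $\lambda$-eigensections, so $\Pi_\lambda$ commutes with $D$. Hence $\Pi_\lambda T\Pi_\lambda$ is an endomorphism of a finite dimensional complex on which $DD^*+D^*D=\lambda$. For $\lambda>0$ this complex is acyclic, and the alternating trace is zero. Finally, the bounded operator $\sum_{\lambda>0}\lambda^{-1}D^*\Pi_\lambda$ is a homotopy between $Id$ and $\Pi_0$. So $\Pi_0$ identifies the cohomology with $\ker\Delta$, and the term with $\lambda=0$ is $L_{2,max/min}(T)$.
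\end{proof}

\section{The contribution of the fixed points}

We keep the notation of Section \ref{geo}.

\begin{lemma}\label{conv}
As $\epsilon\to0$, $k_1^\epsilon\to k_1^q$ uniformly on compact subsets of $\cC_q\times\cC_q$.
\end{lemma}

\begin{proof}
Define $J_\epsilon:L^2(\cC_q)\to L^2(M)$ by $J_\epsilon u(x)=\epsilon^{-m/2}u(x/\epsilon)$ on $\{r<c\}$ and by zero elsewhere. Then $\|J_\epsilon\|\le1$. Put $S_\epsilon=\epsilon^{2\nu_q}\Delta$.

\emph{Step 1. The elements of $\cD(\Delta_q)$ which vanish for large $r$ form a core.} Let $u\in\cD(\Delta_q)$ and $\chi_a=\chi(r/a)$. Theorem \ref{ell} on $\{1/2<r<2\}$, followed by a dilation, gives
$$\|[\cP^0,\chi_a]u\|\le C\big(\|\cP^0u\|_{L^2(r>a/2)}+a^{-2\nu_q}\|u\|\big).$$
So $\chi_au\to u$ and $\cP^0(\chi_au)\to\cP^0u$ in $L^2$ as $a\to\infty$. The section $(\chi_{a'}-\chi_a)u$ is in $H^{2\mu}$ and has compact support, so it lies in $\cD(\Delta_q)$. Letting $a'\to\infty$ we get $(1-\chi_a)u\in\cD(\Delta_q)$. Hence $\chi_au\in\cD(\Delta_q)$.

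\emph{Step 2. If $u$ is in this core, then $J_\epsilon u\in\cD(\Delta)$ for small $\epsilon$.} For $q\in M$ this is clear, since $J_\epsilon u$ is in $H^{2\mu}$ and has compact support. Let $q$ be singular. For small $\epsilon$ the section $v=J_\epsilon u$ is supported in $\{r<1\}$, and as a section on $\cC_q$ it lies in $\cD(\Delta_q)$. We claim that for every $w\in\cD(\Delta)$
\begin{equation}\label{green}
\langle\cP v,w\rangle=\langle P_iv,P_iw\rangle+\langle P_{i-1}^tv,P_{i-1}^tw\rangle=\langle v,\cP w\rangle .
\end{equation}
This amounts to four integrations by parts. By the definition of $\cP_{abs/rel}$, each of them pairs a section in a minimal domain with a section in the maximal domain of the formal adjoint, one on $M$ and the other on $\cC_q$. The second section is in $H^\mu_{loc}$ by Theorem \ref{ell}. Multiplied by $\chi$, it therefore lies in the maximal domain on both manifolds. This multiplication does not change the pairings, because $v$ is supported in $\{r<1\}$. So each integration by parts is valid on the manifold which carries the first section. By \eqref{green}, $v\in\cD(\Delta^*)=\cD(\Delta)$.

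\emph{Step 3.} For $u$ in the core we now have $S_\epsilon J_\epsilon u-J_\epsilon\Delta_qu=J_\epsilon(\cP^\epsilon-\cP^0)u\to0$. Consider the continuous functions $F$ on $[0,\infty)$, vanishing at infinity, for which
$$F(S_\epsilon)J_\epsilon-J_\epsilon F(\Delta_q)\to0\quad\text{strongly}.$$
They form a uniformly closed algebra. This algebra contains $F(\lambda)=(1+\lambda)^{-1}$. Indeed the sections $(1+\Delta_q)u$, with $u$ in the core, are dense, and on them the difference equals $(1+S_\epsilon)^{-1}(J_\epsilon\Delta_qu-S_\epsilon J_\epsilon u)$. By the Stone-Weierstrass theorem the algebra contains $e^{-\lambda}$.

It follows that $\langle e^{-S_\epsilon}J_\epsilon u,J_\epsilon v\rangle\to\langle e^{-\Delta_q}u,v\rangle$ for $u,v\in C_c^\infty(\cC_q)$. This says that $k_1^\epsilon\to k_1^q$ weakly. By Lemma \ref{interior} the kernels $k_1^\epsilon$ are bounded in $C^1$ on compact sets, so the convergence is locally uniform.
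\end{proof}

We can now prove the main result.

\begin{teo}\label{local}
Assume (H1) and (H2), and let $q$ be a simple fixed point of a geometric endomorphism $T$. Let $U_q\subset X$ be an open neighbourhood of $q$ whose closure contains no other fixed point. Then, in each degree $i$,
$$\lim_{t\to0}\int_{U_q\cap M}\tr\big(\phi_i(x)\,k_{i,t}(f(x),x)\big)\,dvol_g=
\begin{cases}\dfrac{\tr\phi_i(q)}{|\det(Id-d_qf)|}&\text{if }q\in M,\\[3mm]
\zeta_{T_i,q}(\cP_{abs/rel,i})(0)&\text{if }q\in sing(X).\end{cases}$$
The integral \eqref{zeta} converges absolutely.
\end{teo}

\begin{proof}
By Lemma \ref{interior}, a relatively compact subset of $M$ whose closure contains no fixed point contributes $O(t)$. So we may take $U_q=\{r<b\}$, with $b$ as in \eqref{Rb}. Put $t=\epsilon^{2\nu_q}$ and replace $x$ by $\epsilon x$. The integral becomes
\begin{equation}\label{int}
\int_{\{r<b/\epsilon\}}\tr\big(\phi_i(\epsilon x)\,k_1^\epsilon(f_\epsilon(x),x)\big)\,dvol .
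\end{equation}
We bound the integrand independently of $\epsilon\le b$.

For $r\le1/R$, both $x$ and $f_\epsilon(x)$ lie in $\{r\le1\}$, and their radii are comparable. Hence
$$|k_1^\epsilon(f_\epsilon(x),x)|\le Cr^{2\alpha-m}.$$
This is Lemma \ref{vertex} if $q$ is singular, and the first part of Lemma \ref{interior}, with $\alpha=m/2$, if $q\in M$.

For $1/R\le r<b/\epsilon$, write $x=r\omega$ with $r(\omega)=1$ and put $\eta=\epsilon r\le b$. By \eqref{dil},
$$k_1^\epsilon(f_\epsilon(x),x)=r^{-m}\,k^{\eta}_{r^{-2\nu_q}}(f_\eta(\omega),\omega).$$
By \eqref{Rb}, the pairs $(f_\eta(\omega),\omega)$ with $0\le\eta\le b$ form a compact set disjoint from the diagonal. We apply the second part of Lemma \ref{interior} to the compact family $\cP^\eta$ on $\Omega=\{1/(2R)<r<2R\}$ and obtain
$$|k_1^\epsilon(f_\epsilon(x),x)|\le Cr^{-m-2\nu_q}.$$

The volume form is a multiple of $r^{m-1}dr\,d\omega$, so these two bounds are integrable at $0$ and at $\infty$ respectively. By Lemma \ref{conv} and dominated convergence, \eqref{int} tends to the absolutely convergent integral
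\begin{equation}\label{cone}
\int_{\cC_q}\tr\big(\phi_i^0(x)\,k_1^q(f_0(x),x)\big)\,dvol,\qquad\phi_i^0(x)=\lim_{\epsilon\to0}\phi_i(\epsilon x).
\end{equation}

It remains to evaluate \eqref{cone}. If $q\in M$, then $k_1^q(x,y)=G(x-y)$, where $G$ is the Schwartz function whose Fourier transform is $e^{-\sigma(\xi)}$ and $\sigma$ is the symbol of $\Delta_q$. Since $\int G=e^{-\sigma(0)}=Id$, the integral is
$$\int_{\R^m}\tr\big(\phi_i(q)\,G((d_qf-Id)x)\big)\,dx=\frac{\tr\phi_i(q)}{|\det(Id-d_qf)|}.$$
If $q$ is singular, then by \eqref{scale} the integral is
$$\int_0^\infty\frac{dr}r\int_{L_q}\tr\Big(\phi_i(0,p)\,k^q_{r^{-2\nu}}\big((A(0,p),B(0,p)),(1,p)\big)\Big)\,dvol_h ,$$
and the substitution $t=r^{-2\nu}$ gives \eqref{zeta}.
\end{proof}

\begin{cor}\label{global}
Assume (H1), and let $T$ be a geometric endomorphism with only simple fixed points. Then \eqref{main} holds for every conic metric on $M$ and all Hermitian metrics on the bundles $E_i\to\overline M$. The terms \eqref{zeta} may be computed with any metrics satisfying (H2), and their sum in \eqref{main} does not depend on this choice.
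\end{cor}

\begin{proof}
Under (H2), let $t\to0$ in Proposition \ref{ms}. The complement of the neighbourhoods $U_q$ contributes $O(t)$ by Lemma \ref{interior}, and Theorem \ref{local} gives \eqref{main}.

A general conic metric has the form $dr^2+r^2h(r)$ in some collar, with $h$ smooth up to $r=0$. Any two such metrics have comparable volume forms, and any two bundle metrics over $\overline M$ are comparable. So the $L^2$ spaces, the minimal and maximal complexes and the numbers $L_{2,max/min}(T)$ do not depend on the metrics. The first sum in \eqref{main} does not depend on them either, and hence neither does the second.
\end{proof}

\begin{rem}
In \cite{Bei} the singular contribution $\mathcal L_{max/min}(T,\mathcal S)$ is defined as the alternating sum, over $i$ and over $q\in sing(X)$, of the limits in Theorem \ref{local}. So we recover Theorem 7 of that paper term by term. The notation there does not distinguish the heat kernel of $M$ from that of the model, and it does not display the dependence of $\phi_i$ on $r$. In \eqref{zeta} the kernel is that of the infinite cone, as the scaling law requires, and $\phi_i$ is evaluated at $r=0$.
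\end{rem}

\section{The de Rham case}

On a collar, write an $i$-form as $r^i\omega_1+r^{i-1}dr\wedge\omega_2$, where $\omega_1,\omega_2$ are forms on $L_q$ depending on $r$. This extends $\Lambda^iT^*M$ to $\overline M$. The exterior derivative becomes
$$(\omega_1,\omega_2)\mapsto r^{-1}\big(d_{L_q}\omega_1,\ (r\partial_r+i)\omega_1-d_{L_q}\omega_2\big),$$
so (H1) holds with $\mu=\nu=1$. The forms $f^*dr$ and $f^*(r\,dp_j)$ are combinations of $dr$ and the $r\,dp_k$ with coefficients smooth up to $r=0$. Hence the pull-back of forms is a geometric endomorphism $T$. At a regular fixed point $\sum_i(-1)^i\tr\phi_i(q)=\det(Id-d_qf)$, and we obtain the de Rham formula of \cite{Bei} with no condition on $A$ and $B$ beyond simplicity.

\begin{cor}
Let $f$ be a diffeomorphism of $\overline M$ which preserves each $L_q$ and has only simple fixed points. Then for the de Rham complex
$$L_{2,max/min}(T)=\sum_{q\in Fix(f)\cap M}\sgn\det(Id-d_qf)+\sum_{q\in sing(X)}\sum_{i=0}^m(-1)^i\zeta_{T_i,q}(\cP_{abs/rel,i})(0).$$
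\end{cor}

We end with a check of the normalization. Let $X$ be an interval, let $q$ be an endpoint, and let $f_0(r)=Ar$ with $A\ne1$. The absolute Laplacian has the Neumann condition on functions and the Dirichlet condition on $1$-forms. So $k_1^q(x,y)=G(x-y)\pm G(x+y)$, with $G(x)=(4\pi)^{-1/2}e^{-x^2/4}$. By \eqref{cone} the contribution of $q$ is
$$\frac12\Big(\frac1{|1-A|}+\frac1{1+A}\Big)-\frac A2\Big(\frac1{|1-A|}-\frac1{1+A}\Big)=\frac{1+\sgn(1-A)}2 .$$
An attractive endpoint thus counts $1$ and a repulsive one counts $0$, in agreement with $L_{2,max}(T)=1$.

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{On the eigenfunctions and on the eigenvalues of general elliptic boundary value problems}, Comm. Pure Appl. Math. 15 (1962), 119--147.

\bibitem{AN} S. Agmon, L. Nirenberg, \emph{Properties of solutions of ordinary differential equations in Banach space}, Comm. Pure Appl. Math. 16 (1963), 121--239.

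\bibitem{AG} P. Albin, J. Gell-Redman, \emph{The index formula for families of Dirac type operators on pseudomanifolds}, J. Differential Geom. 125 (2023).

\bibitem{AB} M. F. Atiyah, R. Bott, \emph{A Lefschetz fixed point formula for elliptic complexes: I}, Ann. of Math. 86 (1967), 374--407.

\bibitem{Bei} F. Bei, \emph{The $L^2$-Atiyah-Bott-Lefschetz theorem on manifolds with conical singularities: a heat kernel approach}, Ann. Global Anal. Geom. 44 (2013), 565--605. Theorem numbers refer to arXiv:1211.2745.

\bibitem{BGV} N. Berline, E. Getzler, M. Vergne, \emph{Heat Kernels and Dirac Operators}, Springer, 1992.

\bibitem{BL} J. Br\"uning, M. Lesch, \emph{Hilbert complexes}, J. Funct. Anal. 108 (1992), 88--132.

\bibitem{Ch} J. Cheeger, \emph{Spectral geometry of singular Riemannian spaces}, J. Differential Geom. 18 (1983), 575--657.

\bibitem{DZ} S. Dyatlov, M. Zworski, \emph{Mathematical Theory of Scattering Resonances}, Amer. Math. Soc., 2019.

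\bibitem{Ge} E. Getzler, \emph{A short proof of the local Atiyah-Singer index theorem}, Topology 25 (1986), 111--117.

\bibitem{Ja} G. Jayasinghe, \emph{An analytic approach to Lefschetz and Morse theory on stratified pseudomanifolds}, arXiv:2309.15845.

\bibitem{Kon} V. A. Kondrat'ev, \emph{Boundary value problems for elliptic equations in domains with conical or angular points}, Trudy Moskov. Mat. Obshch. 16 (1967), 209--292.

\bibitem{Ko} T. Kotake, \emph{The fixed point theorem of Atiyah-Bott via parabolic operators}, Comm. Pure Appl. Math. 22 (1969), 789--806.

\bibitem{Le} M. Lesch, \emph{Operators of Fuchs Type, Conical Singularities, and Asymptotic Methods}, Teubner, 1997.

\bibitem{NSSS} V. Nazaikinskii, B.-W. Schulze, B. Sternin, V. Shatalov, \emph{The Atiyah-Bott-Lefschetz theorem for manifolds with conical singularities}, Ann. Global Anal. Geom. 17 (1999), 409--439.

\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis}, Academic Press, 1980.

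\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations I: Basic Theory}, Springer, 1996.

\bibitem{Tr} H. F. Trotter, \emph{Approximation of semi-groups of operators}, Pacific J. Math. 8 (1958), 887--919.

\end{thebibliography}

\end{document}
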